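\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newcommand{\A}{\mathbf{A}}\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathbf{X}}\newcommand{\Y}{\mathbf{Y}}
\newcommand{\G}{\mathbf{G}}\newcommand{\K}{\mathbf{K}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\rA}{\widehat{\mathbf{A}}}\newcommand{\tA}{\mathbf{A}^{\sharp}}
\newcommand{\PP}{\mathcal{P}}\newcommand{\FF}{\mathcal{F}}
\newcommand{\up}{{\uparrow}}\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\PCSP}{PCSP}\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\dom}{dom}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The ordered structure of linear width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
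Ciardo and \v{Z}ivn\'y proved that the promise constraint satisfaction problem $\PCSP(\A,\B)$ has linear width if $\A$ is aperiodic and $\B$ is loopless. We replace both hypotheses by one strictly weaker, decidable condition: a finite structure $\tA$, built from linear orders on subsets of $A$, has no homomorphism to $\B$. For every template, this condition is exact on locally sparse instances. If it holds, linear levels of local consistency accept sparse instances that are arbitrarily far from $\B$. If it fails, acceptance at a constant level gives a map to $\B$ violating only $O(n)$ constraints. We also prove a converse to the original theorem over all instances, for loopless digraphs and their higher-arity analogues: the constant in the linear bound is inverse polynomial in $|B|$ precisely when $\A$ has an aperiodic substructure.
\end{abstract}

\section{Introduction}

Local consistency is among the best understood algorithms for constraint satisfaction problems (CSPs). For a finite relational structure $\A$, the problem $\CSP(\A)$ asks whether an instance $\X$ has a homomorphism to $\A$, written $\X\to\A$. Level $\kappa$ of the local-consistency algorithm asks for less. It \emph{accepts} $\X$ if there is a compatible system of partial homomorphisms on the sets of at most $\kappa$ variables. The templates solved by a constant level have an algebraic characterisation~\cite{BK14,Bul}, and all other templates need linearly many levels~\cite{AO}.

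The picture is incomplete for \emph{promise} CSPs. Given $\A\to\B$, the problem $\PCSP(\A,\B)$ is to distinguish $\X\to\A$ from $\X\not\to\B$. An instance \emph{fools} a level if that level accepts it for $\A$ although $\X\not\to\B$. The problem has \emph{linear width} if, for some $\epsilon>0$ and all large $n$, an instance with $n$ variables fools level $\epsilon n$. Extending work of Atserias and Dalmau~\cite{AD}, Ciardo and \v{Z}ivn\'y~\cite{CZ} proved linear width whenever $\A$ is \emph{aperiodic} and $\B$ is \emph{loopless}. Aperiodicity means that a long walk in $\A$, however it is oriented, can join any two elements. They also showed that it suffices for $\A$ to have an aperiodic substructure, noted that this is not necessary, and asked whether every PCSP has either bounded or linear width.

\paragraph{Contributions}
Take two undirected edges and add all arcs from the first to the second. This digraph has no aperiodic substructure. Each edge is periodic, and a forward walk that enters the second edge stays there forever. On an acyclic instance, however, no forward walk goes on forever. So a template need not forget on every walk, as long as what it remembers drifts in a direction that the instance can cut off.

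We measure this drift by ranking the subsets of $A$. The result is a finite, computable structure $\tA$ with $\A\to\tA$ (Definition~\ref{def:sharp}). It has a loop whenever $\A$ has an aperiodic substructure, so the hypotheses of~\cite{CZ} imply $\tA\not\to\B$.

Throughout, $n$ is the number of variables of $\X$ and $r$ is the largest arity. A constraint is \emph{proper} if it has at least two distinct variables. We call $\X$
\begin{itemize}
\item \emph{$(s,C)$-sparse} if, for each set $W$ of at most $s$ variables, at most $C|W|$ constraints contain two distinct variables of $W$;
\item \emph{$K$-far} from $\B$ if no deletion of at most $Kn$ proper constraints makes it homomorphic to $\B$.
\end{itemize}

\begin{thm}\label{thm:lower}
Let $\A\to\B$. If $\tA\not\to\B$, then $\PCSP(\A,\B)$ has linear width. More precisely, for every $K\ge0$ there is $\epsilon>0$ with the following property. For every $g$ and all large $n$, some instance with $n$ variables is accepted at level $\epsilon n$, is $(\epsilon n,2)$-sparse, has girth greater than $g$, and is $K$-far from $\B$.
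\end{thm}

The hypothesis of Theorem~\ref{thm:lower} is necessary for its full conclusion, even if the linear level is replaced by a constant one.

\begin{thm}\label{thm:upper}
Let $\tA\to\B$ and $\delta,C>0$. If $\X$ is $(\delta n,C)$-sparse and is accepted at level $|A|/\delta+r+3$, then $\X$ is not $2^{|A|}C$-far from $\B$.
\end{thm}

Thus, on sparse instances and up to $O(n)$ violated constraints, the dichotomy between bounded and linear width holds for every PCSP. In the setting of~\cite{CZ}, where $\B$ ranges over the loopless structures, no constraints need to be violated.

\begin{cor}\label{cor:left}
Let $\A$ be a finite structure.
\begin{enumerate}
\item[(i)] If $\tA$ has a loop, then $\PCSP(\A,\B)$ has linear width for every loopless $\B$ with $\A\to\B$, as witnessed by $(\epsilon n,2)$-sparse instances.
\item[(ii)] Otherwise, for every $C$ there is a loopless $\B$ with $\A\to\B$ such that, for every $\delta>0$, no $(\delta n,C)$-sparse instance fools level $|A|/\delta+r+3$.
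\end{enumerate}
\end{cor}

Our last result identifies what aperiodicity itself characterises, with no restriction on the instances. Call $\A$ \emph{injective} if no tuple in its relations repeats an entry. Every loopless digraph is injective. Let $\epsilon_\A(c)$ be the supremum of all $\epsilon\ge0$ such that, for every loopless $\B$ with $\A\to\B$ and $|B|\le c$, level $\epsilon n$ is fooled for all large $n$.

\begin{thm}\label{thm:rate}
Let $\A$ be injective and loopless, and let $c\to\infty$.
\begin{enumerate}
\item[(i)] If $\A$ has an aperiodic substructure, then $\epsilon_\A(c)\ge c^{-O(1)}$.
\item[(ii)] Otherwise, $\epsilon_\A(c)\le c^{-\Omega(\log c)}$.
\end{enumerate}
\end{thm}

Part (i) is implicit in~\cite{CZ}, and the new statement is (ii). In every arity $r\ge2$ there are structures to which both Corollary~\ref{cor:left}(i) and Theorem~\ref{thm:rate}(ii) apply (Proposition~\ref{prop:example}).

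We do not characterise linear width over arbitrary instances. There the condition $\tA\not\to\B$ is sufficient but not necessary, as Subsection~\ref{sub:epi} shows.

\paragraph{Related work}
Forgetting along long paths also underlies the null-constraining condition for random CSPs. It was used by Chan and Molloy~\cite{CM} for resolution, and by Chan and Ng~\cite{CN} and Conneryd, Ghannane and Pang~\cite{CGP} for consistency hierarchies. Those results treat a given random model, whereas Theorem~\ref{thm:upper} covers all sparse instances.

The structure $\tA$ refines the power structure of Feder and Vardi~\cite{FV}, which characterises width~1, also for PCSPs~\cite{BBKO}. Implications between pairs (variable, subset) come from the Prague instances of Barto and Kozik~\cite{BK14,BK16}. Our use of Ramsey's theorem is the usual passage to canonical functions~\cite{BP}. The random instances are those of sparse incomparability~\cite{FV}, and their analysis follows~\cite{CS,BW,AD,CZ}. Once Proposition~\ref{prop:ramsey} is available, the bare linear-width claim of Theorem~\ref{thm:lower} can also be obtained from~\cite{CZ} by a gadget reduction. We give a direct proof, which yields the sparse, far instances that match Theorem~\ref{thm:upper}.

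\paragraph{Notation}
We write $[k]=\{1,\dots,k\}$, and $\PP(D)$ for the family of nonempty proper subsets of $D$. Structures share a finite signature and are finite, except for the structure $\rA$ below. Substructures need not be induced. A \emph{loop} is an element whose constant tuple lies in every relation. A \emph{constraint} of $\X$ is a pair $(R,\mathbf x)$ with $\mathbf x\in R^\X$. The \emph{incidence graph} of $\X$ joins each proper constraint to its variables, and the \emph{girth} of $\X$ is the girth of this graph.

A relation $Q\subseteq D_1\times\dots\times D_k$ is \emph{subdirect} if it projects onto each $D_i$. We write $Q_{ij}$ for its projection to coordinates $i,j$, and $Q_{ij}(S)=\{t_j: t\in Q,\ t_i\in S\}$. In these terms, $\A$ is \emph{aperiodic} if its relations are subdirect and, for some $\tau$, every composition of $\tau$ projections $R^\A_{ij}$ with $i\ne j$ equals $A\times A$.\footnote{This is the definition of~\cite{CZ} unfolded, apart from the trivial case of a signature with a single unary symbol.}

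\section{Overview of results and techniques}

The lower bound has three steps. Ramsey's theorem turns $\tA\not\to\B$ into a finite obstruction on which all information drifts upwards (\emph{ranks}). A random lift makes the obstruction locally tree-like (\emph{sparsity}). Drift then makes long paths harmless (\emph{consistency}). The upper bounds go the other way: they read ranks off an accepted instance and control the places where the drift stalls (\emph{ties}).

\subsection{Ranks}

\begin{defn}
A \emph{ranked set} is a pair $u=(D,h)$, where $\emptyset\ne D\subseteq A$ and $h:\PP(D)\to\{1,2,\dots\}$ is injective. The values of $h$ are its \emph{ranks}. Its \emph{type} is $D$ together with the linear order that $h$ induces on $\PP(D)$.

Given ranked sets $u_i=(D_i,h_i)$ for $i\in[k]$, a relation $Q\subseteq D_1\times\dots\times D_k$ is \emph{ascending} if it is subdirect and, for all $i\ne j$ and $S\in\PP(D_i)$,
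\[
Q_{ij}(S)=D_j\qquad\text{or}\qquad h_i(S)<h_j(Q_{ij}(S)).
\]
\end{defn}

\begin{defn}\label{def:sharp}
Let $R$ be a symbol of arity $\rho$. An \emph{$R$-clause} consists of ranked sets $u_1,\dots,u_k$ (not necessarily distinct), a surjection $\pi:[\rho]\to[k]$, and an ascending relation $Q$ such that $(t_{\pi(1)},\dots,t_{\pi(\rho)})\in R^\A$ for all $t\in Q$.

The elements of $\rA$ are the ranked sets, and $R^{\rA}$ consists of the tuples $(u_{\pi(1)},\dots,u_{\pi(\rho)})$ given by the $R$-clauses. The structure $\tA$ is the image of $\rA$ under the map sending each ranked set to its type.
\end{defn}

A clause uses at most $r2^{|A|}$ ranks, and only their relative order matters. Hence $\tA$ is computable. The one-element ranked sets give a homomorphism $\A\to\tA$.

Aperiodicity corresponds to a loop in $\rA$, where all coordinates carry the same ranks. A loop in $\tA$ only needs them to carry the same order.

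\begin{prop}\label{prop:flat}
If $\A$ has an aperiodic substructure, then $\rA$ has a loop, and hence so does $\tA$. Conversely, if $\A$ is injective and $\rA$ has a loop, then $\A$ has an aperiodic substructure.
\end{prop}

To separate the two notions, let $\OO_r$ have domain $\mathbb Z_r\times\{0,1\}$, whose two halves we call \emph{layers}. Its single $r$-ary relation consists of the \emph{cyclic} tuples $((a,i),(a+1,i),\dots,(a+r-1,i))$ and the \emph{mixed} tuples. The latter are the tuples with distinct entries whose layers read $0,\dots,0,1,\dots,1$, with both layers present. The digraph in the Introduction is $\OO_2$.

\begin{prop}\label{prop:example}
For $r\ge2$, the structure $\OO_r$ has no aperiodic substructure, but $\OO_r^\sharp$ has a loop.
\end{prop}

\begin{prop}\label{prop:ramsey}
If $\tA\not\to\B$, then $\Y\not\to\B$ for some finite substructure $\Y$ of $\rA$.
\end{prop}

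\subsection{Sparsity}

In a \emph{ranked instance}, each variable $x$ carries a ranked set $u_x=(D_x,h_x)$. Moreover, each constraint $(R,(x_{\pi(1)},\dots,x_{\pi(\rho)}))$, with $x_1,\dots,x_k$ distinct, carries a relation $Q$ that forms an $R$-clause with $u_{x_1},\dots,u_{x_k}$ and $\pi$. We call an instance \emph{$(s,\eta)$-thin} if every subgraph of its incidence graph with $v\le s$ nodes has at most $(1+\eta)v$ edges.

\begin{prop}\label{prop:lift}
Let $\Y\not\to\B$ be a finite substructure of $\rA$ with ranks in $[N]$, and let $K\ge0$ and $\eta>0$. There is $\delta>0$ such that, for every $g$ and all large $n$, some ranked instance with $n$ variables and ranks in $[N]$ is $K$-far from $\B$, is $(\delta n,\eta)$-thin, and has girth greater than $g$. For fixed $\Y,K,\eta$, one can take $\delta\ge(2|B|)^{-O(1)}$.
\end{prop}

\subsection{Consistency}

Along a path in a ranked instance, the set of possible values gains rank at each constraint until it becomes the whole domain. The largest rank therefore plays the part that the mixing time plays in~\cite{CZ}.

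\begin{prop}\label{prop:cons}
Let $\X$ be a ranked instance with ranks in $[N]$, and put $\Lambda=2N+2$. If $\X$ has girth greater than $\Lambda$ and is $(s,1/(6\Lambda))$-thin, where $s\ge r+1$, then $\X$ is accepted at level $s/(8\Lambda|A|)$.
\end{prop}

\subsection{Ties}

In an accepted instance, the statements ``$x$ takes a value in $S$'' are preordered by implication. A linear extension provides ranks, and these increase strictly unless two statements are equivalent. Fixing a few variables makes all equivalence classes small.

\begin{prop}\label{prop:ties}
Let $s>0$, and let $\X$ be accepted at level $|A|n/s+r+3$. There is an indexed family $\mathcal W$ of sets of at most $s$ variables, with each variable in at most $2^{|A|}$ of them, such that the following holds. After deleting every constraint that has two distinct variables in a common member of $\mathcal W$, the instance is homomorphic to $\tA$.
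\end{prop}

For Theorem~\ref{thm:rate} we instead rank a statement by the rounded logarithm of its number of consequences. There are then few possible ranks, but also more ties. We resolve them with min-wise hashing~\cite{BCFM}.

\begin{prop}\label{prop:subpoly}
Suppose that $\A$ is injective and $\rA$ has no loop. For each integer $s\ge2$ there is a loopless $\B_s$, with $\A\to\B_s$ and $|B_s|\le\exp(O(\sqrt{\log s}))$, such that every instance accepted at level $|A|n/s+s+r+3$ is homomorphic to $\B_s$.
\end{prop}

\subsection{Epilogue}\label{sub:epi}

Sparsity cannot be dropped from Corollary~\ref{cor:left}(ii). The \emph{arc digraph} of a digraph $\G$ has the arcs of $\G$ as vertices, and an arc from $(a,b)$ to $(b,c)$ for any two consecutive arcs. Let $\A$ be the arc digraph of the triangle $\K_3$.

A loop in $\tA$ would give an ascending binary relation $Q$ with the same domain $D$ in both coordinates. Let $b$ be the head of some member of $D$, and let $S$ and $T$ be the members of $D$ with head $b$ and with tail $b$, respectively. Then $Q_{12}(S)=T$ and $Q_{21}(T)=S$. Ranks cannot increase in both directions, so $S=T=D$, which is impossible.

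Nevertheless, $\PCSP(\A,\B)$ has linear width for each loopless $\B$ with $\A\to\B$. This follows from the arc-digraph reduction, used for PCSPs in~\cite{KOWZ}. Our proof of Theorem~\ref{thm:lower} gives digraphs $\G$ with $O(n)$ arcs that are accepted for $\K_3$ at level $\epsilon n$ and are not $2^{|B|}$-colourable. Reading off the values of endpoints shows that the arc digraph of $\G$ is accepted for $\A$ at half that level. It has no homomorphism to $\B$. Otherwise, assigning to each vertex of $\G$ the set of images of its outgoing arcs would properly colour $\G$.

A criterion for linear width over all instances must therefore account for small, dense classes of ties. Finding one remains open.

\section{The local-consistency algorithm}

A \emph{partial homomorphism} is a map from a set of variables to $A$ that satisfies all constraints lying inside that set. A \emph{$\kappa$-strategy} is a nonempty family $\FF$ of partial homomorphisms, each with at most $\kappa$ variables, that has two properties. It is closed under restrictions, and each member with fewer than $\kappa$ variables extends within $\FF$ to any further variable. For real $\kappa\ge0$, level $\kappa$ \emph{accepts} $\X$ if a $\lfloor\kappa\rfloor$-strategy exists.

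Let $\FF$ be a $\kappa$-strategy containing $\{x\mapsto a\}$. The maps $f$ with at most $\kappa-1$ variables for which $f\cup\{x\mapsto a\}\in\FF$ form a $(\kappa-1)$-strategy contained in $\FF$. We call this step \emph{fixing} $x$ to $a$.

We use three standard tools; see~\cite{AS} for the last two.
\begin{itemize}
\item \emph{Ramsey's theorem.} Given $m,c,\ell$, for large $N$ every $c$-colouring of the $m$-subsets of $[N]$ is constant on the $m$-subsets of some $\ell$-set.
\item \emph{Chernoff's bound.} A binomial variable with mean at least $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$.
\item \emph{The local lemma.} Suppose that each of finitely many events is independent of the family of all but $\Delta$ others and has probability at most $1/(e(\Delta+1))$. Then with positive probability none occurs.
\end{itemize}

\section{Ranks}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
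Take an aperiodic substructure with domain $D$. For each of its relations $Q$ and all $i\ne j$, draw an arc from $S\in\PP(D)$ to $Q_{ij}(S)$ whenever the latter is not $D$. A directed cycle would give arbitrarily long compositions of projections that differ from $D\times D$. So the digraph is acyclic. If $h$ is a topological numbering of it, then $(D,h)$ is a loop of $\rA$.

Conversely, let $(D,h)$ be a loop, and choose a witnessing clause for each symbol. Since $\A$ is injective, each $\pi$ is a bijection. The relations $Q$, with coordinates permuted by $\pi$, form a substructure on $D$ with subdirect relations. Each projection sends a set in $\PP(D)$ to $D$ or to a set of larger rank, and it sends $D$ to $D$. Hence every composition of $2^{|D|}$ projections is $D\times D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $D$ be the domain of $\OO_r$ and $Q$ its relation. The projection $Q_{12}$ never leads from layer $1$ to layer $0$, so an aperiodic substructure lies within one layer. There $Q_{12}$ is a permutation without fixed points, so no such substructure exists.

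For $i<j$, view $Q_{ij}$ as a bipartite graph. The mixed tuples join all of layer $0$ on the left to all of layer $1$ on the right. The cyclic tuples attach every remaining vertex, so the graph is connected.

Give weight $1$ to mixed tuples, weight $P$ to cyclic tuples in layer $0$, and weight $P^2$ to cyclic tuples in layer $1$, where $P$ is a large integer. Let $\mu_i(S)$ be the total weight of the tuples $t$ with $t_i\in S$. For $i\ne j$ and $S\in\PP(D)$, connectivity gives a tuple with $t_i\notin S$ and $t_j\in Q_{ij}(S)$. Therefore
\[
\mu_i(S)+1\le\mu_j(Q_{ij}(S)).
\]
Translations of either layer preserve $Q$. So, if $S$ has $s_0$ and $s_1$ elements in the two layers, then $\mu_i(S)=(P+\alpha_i)s_0+(P^2+\beta_i)s_1$ with $\alpha_i,\beta_i$ independent of $P$. For large $P$, every $\mu_i$ thus orders the sets lexicographically by $(s_1,s_0)$.

Fix an injection $\iota:\PP(D)\to[4^r]$ and put $h_i=4^r\mu_i+\iota$. The ranked sets $(D,h_i)$ all have the same type, and $Q$ is ascending for them. That type is a loop.
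\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ramsey}]
Let $\Y$ be induced by the ranked sets with ranks in $[N]$, and suppose that $\varphi:\Y\to\B$ is a homomorphism. The elements of $\Y$ of a given type, with domain $D$, correspond bijectively to the $|\PP(D)|$-subsets of $[N]$. Apply Ramsey's theorem once for each type. If $N$ is large in terms of $\A$ and $\B$, we obtain $H\subseteq[N]$ of size $r2^{|A|}$ such that, on ranked sets with ranks in $H$, the value of $\varphi$ depends only on the type.

The ranks of any clause can be moved into $H$ by an increasing map, which gives a clause with the same types. So $\varphi$ induces a homomorphism $\tA\to\B$, a contradiction.
\end{proof}

\section{Sparsity}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Let $\Y$ have $p$ elements and $q$ tuples, and fix a witnessing clause for each tuple. Put
\[
c=|B|,\qquad M=\lfloor n/p\rfloor,\qquad d=\lceil 8c^rp(K+\ln c+1)\rceil .
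\]
For each $u\in Y$ take a set $V_u$ of $M$ variables, all carrying $u$. Each clause $(u_1,\dots,u_k,\pi,Q)$ for a symbol $R$ gives constraints as follows.
\begin{itemize}
\item If $k=1$, impose $(R,(x,\dots,x))$ for all $x\in V_{u_1}$.
\item If $k\ge2$, draw $dM$ independent uniform \emph{samples} $(x_1,\dots,x_k)$ from $V_{u_1}\times\dots\times V_{u_k}$. For each one, impose $(R,(x_{\pi(1)},\dots,x_{\pi(\rho)}))$.
\end{itemize}
These constraints carry $Q$. Let $G$ be the bipartite multigraph joining each sample to its $k$ entries. We establish three properties.

\emph{Distance from $\B$.} Fix a map $\varphi$ from the variables to $B$ that satisfies the constraints with $k=1$. Let $\bar\varphi(u)$ be a most frequent value of $\varphi$ on $V_u$. As $\Y\not\to\B$, the map $\bar\varphi$ violates some tuple of $\Y$, and its clause must have $k\ge2$. Each sample of that clause is violated by $\varphi$ with probability at least $c^{-r}$. By Chernoff's bound, $\varphi$ violates at least
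\[
dM/(2c^r)\ge4pM(K+1)
\]
samples, except with probability at most $e^{-pM(\ln c+1)}$. There are at most $c^{pM}$ maps, so this holds for all of them except with probability at most $e^{-pM}$.

\emph{Small subgraphs.} The graph $G$ has at most $(p+qd)M$ nodes. Fix a set of $v\le M$ nodes. Its samples have at most $rv$ entries, each of which independently lands in the set with probability at most $v/M$. So the set spans more than $(1+\eta)v$ edges with probability at most $2^{rv}(v/M)^{(1+\eta)v}$.

Put $\Gamma=2^re(p+qd)$ and $\delta_0=(4\Gamma)^{-1/\eta}$. There are at most $(e(p+qd)M/v)^v$ sets of size $v$. The probability that some set with $v\le\delta_0M$ spans too many edges is therefore at most
\[
\sum_{1\le v\le\delta_0M}\bigl(\Gamma(v/M)^\eta\bigr)^v\le\sum_{v\ge1}4^{-v}=\frac13 .
\]

\emph{Short cycles.} We may assume $g\ge4$. For $j\ge1$, the expected number of cycles of length $2j$ in $G$ is at most $(qdMr^2)^jM^{-j}$, which is independent of $M$. So, with probability tending to $1$, there are at most $M$ cycles of length at most $g$.

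For large $n$, some outcome has all three properties. Delete one sample from each short cycle. The remaining samples have distinct entries and give distinct constraints, so what remains of $G$ is the incidence graph of a ranked instance. Add isolated variables, carrying any element of $Y$, to reach $n$ variables.

We have $n\le2pM$. Every map to $B$ violates either a non-proper constraint or at least $4pM(K+1)-M>Kn$ proper ones. The instance is $(\delta n,\eta)$-thin for $\delta=\delta_0/(2p)$. For fixed $\Y,K,\eta$, the number $1/\delta$ is bounded by a polynomial in $c$.
\end{proof}

\section{Consistency}

Let $\X$ be as in Proposition~\ref{prop:cons}, and put $\eta=1/(6\Lambda)$. A \emph{labelling} of a subgraph $U$ of the incidence graph gives each variable $x$ of $U$ a value in $D_x$, and each constraint of $U$ a tuple of its relation $Q$, so that the two agree along every edge of $U$. We consider partial maps $f$ with $f(x)\in D_x$ for all $x\in\dom f$. We say that $U$ \emph{refutes} $f$ if no labelling of $U$ agrees with $f$ on the variables where both are defined.

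\begin{lem}\label{lem:minimal}
If $U$ is a minimal subgraph refuting $f$ and has $v\le s$ nodes, then $v\le7\Lambda|\dom f|$.
\end{lem}

\begin{proof}
Call the nodes of $U$ in $\dom f$ \emph{marked}, and let $w$ be their number. Every unmarked node has degree at least $2$ in $U$. Otherwise we could label the rest of $U$ by minimality, and extend the labelling by subdirectness. Call the unmarked nodes of degree $2$ \emph{plain}.

We claim that $U$ has no path with $\Lambda$ edges whose internal nodes are all plain. Given such a path, delete its internal nodes and label the rest by minimality. If its ends are constraints, their labels determine the values of the two adjacent variables on the path. In either case, it remains to label a path between two labelled variables that passes through at least $N$ constraints.

Let $S_0$ contain just the value of the first variable. Let $S_i$ be the image of $S_{i-1}$ under the appropriate projection of the $i$-th constraint. If $S_0,\dots,S_N$ were all proper subsets of their domains, their ranks would be $N+1$ increasing numbers in $[N]$. So one of them is a whole domain, and by subdirectness so are all later ones. Hence the path can be labelled. This contradicts the choice of $U$ and proves the claim.

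As the girth exceeds $\Lambda$, the claim also excludes cycles of plain nodes. Suppress the plain nodes. The resulting multigraph has $t$ edges, each hiding at most $\Lambda-2$ plain nodes. It has $b+w$ nodes, where the $b$ unmarked ones have degree at least $3$. Thus $b\le2t/3$. Suppression preserves the number of edges minus the number of nodes, so thinness gives $t-b-w\le\eta v$. It follows that $t\le3(\eta v+w)$ and
\[
v\le w+b+(\Lambda-2)t\le w+\Lambda t\le\frac v2+(3\Lambda+1)w .
\]
Hence $v\le(6\Lambda+2)w\le7\Lambda w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cons}]
Put $\kappa=\lfloor s/(8\Lambda|A|)\rfloor$. Let $\FF$ consist of the maps $f$ as above, with at most $\kappa$ variables, that are refuted by no subgraph with at most $s$ nodes. This family is closed under restrictions, and it contains the empty map by Lemma~\ref{lem:minimal}.

Its members are partial homomorphisms. A non-proper constraint on $x$ is satisfied by every value in $D_x$. A proper constraint forms, with its variables, a subgraph with at most $r+1\le s$ nodes.

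Let $f\in\FF$ have fewer than $\kappa$ variables, and let $x\notin\dom f$. Suppose that no extension $f_a=f\cup\{x\mapsto a\}$ with $a\in D_x$ lies in $\FF$. By Lemma~\ref{lem:minimal}, each $f_a$ is refuted by a subgraph $U_a$ with at most $7\Lambda\kappa$ nodes. The union of $x$ and all the $U_a$ has at most $7\Lambda\kappa|A|+1\le s$ nodes, so it has a labelling agreeing with $f$. If this labelling gives $x$ the value $a$, then $U_a$ does not refute $f_a$, a contradiction.
\end{proof}

\section{Ties}

Let $\FF$ be a strategy of level at least $r+3$, and let $D_x$ be the set of values that its members give to $x$. For a constraint with distinct variables $x_1,\dots,x_k$, let $Q$ be the set of tuples $(f(x_1),\dots,f(x_k))$ with $f\in\FF$. This relation is subdirect in $D_{x_1}\times\dots\times D_{x_k}$, and its tuples satisfy the constraint.

A \emph{literal} of $x$ is a pair $(x,S)$ with $S\in\PP(D_x)$. Write $(x,S)\le(y,T)$ if every $f\in\FF$ that is defined on $x$ and $y$ and has $f(x)\in S$ also has $f(y)\in T$. This is a preorder: for transitivity, extend a map on the two outer variables to the middle one. It has three immediate properties.
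\begin{enumerate}
\item[(a)] $(x,S)\le(x,T)$ if and only if $S\subseteq T$.
\item[(b)] $(x,S)\le(y,T)$ if and only if $(y,D_y\setminus T)\le(x,D_x\setminus S)$.
\item[(c)] For each constraint, $(x_i,S)\le(x_j,Q_{ij}(S))$ whenever both are literals.
\end{enumerate}
For a literal $\ell$, put $\up\ell=\{\ell':\ell\le\ell'\}$ and $\down\ell=\{\ell':\ell'\le\ell\}$.

\begin{lem}\label{lem:fix}
If $\X$ is accepted at level $|A|n/s+r+3$, then it has a strategy of level at least $r+3$ in which every set $\up\ell$ and $\down\ell$ involves at most $s$ variables.
\end{lem}

\begin{proof}
While some $\up(x,S)$ involves more than $s$ variables, fix $x$ to a value in $S$. For every $(y,T)\in\up(x,S)$, the new domain of $y$ is contained in $T$. So each step lowers $\sum_y|D_y|$ by more than $s$, at the cost of one level. There are at most $\lfloor|A|n/s\rfloor$ steps. The bound for $\down\ell$ follows from (b).
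\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ties}]
Use the strategy of Lemma~\ref{lem:fix}. For each equivalence class of the preorder, put its set of variables in $\mathcal W$. These sets have size at most $s$, and each variable lies in at most $2^{|A|}$ of them.

Number the classes by distinct positive integers that increase along the preorder. Let $h_x(S)$ be the number of the class of $(x,S)$. By (a), $h_x$ is injective, so $(D_x,h_x)$ is a ranked set. If a constraint is not deleted, its distinct variables have no equivalent literals. Then (c) shows that its relation $Q$ is ascending. Sending $x$ to the type of $(D_x,h_x)$ gives the required homomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subpoly}]
Put
\[
a=|A|,\qquad m=2^a,\qquad t=\lceil\sqrt{\log s}\,\rceil,\qquad \eta=a^{-mt/t}(4ms)^{-1/t}=a^{-m}(4ms)^{-1/t}.
\]
Thus $1/\eta=\exp(O(\sqrt{\log s}))$. Let $\X$ be accepted at the stated level, and take the strategy of Lemma~\ref{lem:fix}. Define
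\[
w(\ell)=\lfloor\log_{1+\eta}|\up\ell|\rfloor .
\]
This function is non-increasing along the preorder. Call a pair $\ell\le\ell'$ \emph{close} if $w(\ell)=w(\ell')$. Let $H$ be the graph joining two distinct variables if they occur in a common constraint and have literals that form a close pair. Its degree is at most $2ms$.

\emph{Reduction to colouring $H$.} Give $x$ the label $\alpha(x)=(D_x,w(x,\cdot))$. Since $|\up\ell|\le ms$, the labels come from a set of size
\[
m\bigl(1+\log_{1+\eta}(ms)\bigr)^m=\exp(O(\sqrt{\log s}))
\]
or less, which does not depend on $\X$. For a label $\alpha=(D,w)$, rank $\PP(D)$ in order of decreasing $w$, breaking ties arbitrarily. This gives a ranked set $u_\alpha$. It is not a loop of $\rA$, so there is a symbol $R_\alpha$ with $(u_\alpha,\dots,u_\alpha)\notin R_\alpha^{\rA}$.

Every $R_\alpha$-constraint whose variables all have label $\alpha$ contains an edge of $H$. Otherwise $w$ would decrease strictly along all its implications (c), and its relation would be ascending for $u_\alpha,\dots,u_\alpha$.

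We show below that $H$ has a proper colouring with $T=\exp(O(\sqrt{\log s}))$ colours, where $T$ does not depend on $\X$. Consider the structure on the pairs $(\alpha,i)$ with $i\in[T]$ in which all tuples are present, except that the constant tuple of $(\alpha,i)$ is omitted from $R_\alpha$. It is loopless, and the labels and colours map $\X$ to it. Let $\B_s$ be its disjoint union with $\A$, which is loopless because $\rA$ is.

\emph{Local colourings.} For a literal $z$, at most $s$ variables occur in $\down z$. Let $\gamma_z$ be a map on these variables taken from the original strategy, whose level is at least $s+r$. It extends to the variables of any one constraint. As $\A$ is injective, $\gamma_z$ gives different values to variables that are adjacent in $H$.

\emph{A random independent set.} For every $j\in[t]$ and every literal $z$, choose independently a uniform real $\rho_j(z)\in[0,1]$ and a uniform value $c_j(z)\in A$. Let $p_j(\ell)$ be the literal of $\up\ell$ that minimises $\rho_j$. Call a variable $x$ \emph{selected} if $\gamma_z(x)=c_j(z)$ whenever $z=p_j(\ell)$ for some $j$ and some literal $\ell$ of $x$. This has probability at least $a^{-mt}$.

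For each edge of $H$, fix a close pair $\ell\le\ell'$ witnessing it. Then $\up\ell'\subseteq\up\ell$ and $|\up\ell|\le(1+\eta)|\up\ell'|$, so $p_j(\ell)\ne p_j(\ell')$ with probability at most $\eta$. Call the edge \emph{bad} if this happens for every $j$. The probability is at most $\eta^t=a^{-mt}/(4ms)$.

If an edge is not bad, then $p_j(\ell)=p_j(\ell')=z$ for some $j$. Its ends have different values under $\gamma_z$, so they are not both selected. Hence the selected variables lying on no bad edge form an independent set $I$. Every variable belongs to $I$ with probability at least
\[
a^{-mt}-2ms\,\eta^t=a^{-mt}/2 .
\]

\emph{Covering.} The event $x\in I$ depends only on the random choices at literals lying above a literal of $x$ or of a neighbour of $x$. There are at most $(2ms+1)m^2s$ such literals, and each literal is relevant to at most $(2ms+1)s$ variables. Put $\Delta=(2ms+1)^2m^2s^2$, and draw
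\[
T=\lceil2a^{mt}\ln(e(\Delta+1))\rceil=\exp(O(\sqrt{\log s}))
\]
independent copies of $I$. A given variable is missed by all of them with probability at most $1/(e(\Delta+1))$, independently of the corresponding events for all but $\Delta$ other variables. By the local lemma, some $T$ independent sets cover $H$.
\end{proof}

\section{Everything together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\Y$ from Proposition~\ref{prop:ramsey}, with ranks in $[N]$. Put $\Lambda=2N+2$ and $\eta=1/(6\Lambda)$. Let $\delta$ be given by Proposition~\ref{prop:lift}, and put $\epsilon=\delta/(8\Lambda|A|)$. We may assume $g\ge\Lambda$. For large $n$, Proposition~\ref{prop:lift} gives an instance of girth greater than $g$ that is $K$-far from $\B$. By Proposition~\ref{prop:cons}, it is accepted at level $\epsilon n$.

Suppose that a set $W$ of at most $\epsilon n$ variables meets $2|W|+1$ constraints in two variables each. This gives a subgraph of the incidence graph with $v=3|W|+1\le\delta n$ nodes and at least $4|W|+2>(1+\eta)v$ edges, contradicting thinness. So the instance is $(\epsilon n,2)$-sparse.
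\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Proposition~\ref{prop:ties} with $s=\delta n$. The deleted constraints are proper, and by sparsity there are at most $\sum_{W\in\mathcal W}C|W|\le2^{|A|}Cn$ of them. What remains maps to $\tA$, and hence to $\B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:left}]
Part (i) follows from Theorem~\ref{thm:lower}, since a structure with a loop maps to no loopless structure.

For (ii), put $k=\lceil2^{|A|+1}C\rceil+1$ and let $\B$ have domain $A^\sharp\times[k]$. A tuple lies in $R^\B$ if its first components form a tuple of $R^{\tA}$ or its second components are not all equal. Then $\B$ is loopless and $\A\to\tA\to\B$.

Let $\X$ be $(\delta n,C)$-sparse and accepted at the stated level, and apply Proposition~\ref{prop:ties} with $s=\delta n$. In each deleted constraint, join two distinct variables that lie in a common member of $\mathcal W$. In the resulting graph, any set $Z$ of variables spans at most
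\[
\sum_{W\in\mathcal W}C|W\cap Z|\le2^{|A|}C|Z|
\]
edges. So every subgraph has a vertex of degree less than $k$, and the graph is $k$-colourable. This colouring, paired with the map to $A^\sharp$, is a homomorphism $\X\to\B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
In case (i), Proposition~\ref{prop:flat} gives a loop of $\rA$. The one-element substructure $\Y$ induced by it maps to no loopless $\B$. Run the proof of Theorem~\ref{thm:lower} with this $\Y$ and $K=0$. As $\Y$ does not depend on $\B$, the last sentence of Proposition~\ref{prop:lift} gives $\epsilon\ge c^{-O(1)}$.

In case (ii), $\rA$ has no loop by Proposition~\ref{prop:flat}. Take $s=\lfloor\exp(\beta\log^2c)\rfloor$, where $\beta>0$ depends only on $\A$ and is small enough that $|B_s|\le c$ in Proposition~\ref{prop:subpoly}. For large $n$, no instance of $\PCSP(\A,\B_s)$ fools level $(|A|+1)n/s$. Hence $\epsilon_\A(c)\le(|A|+1)/s=c^{-\Omega(\log c)}$.
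\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{AS} N.~Alon and J.~Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.
\bibitem{AD} A.~Atserias and V.~Dalmau. Promise constraint satisfaction and width. \emph{SODA}, 2022. arXiv:2107.05886.
\bibitem{AO} A.~Atserias and J.~Ochremiak. Proof complexity meets algebra. \emph{ACM Trans. Comput. Log.} 20(1), 2019.
\bibitem{BBKO} L.~Barto, J.~Bul\'in, A.~Krokhin and J.~Opr\v{s}al. Algebraic approach to promise constraint satisfaction. \emph{J. ACM} 68(4), 2021.
\bibitem{BK14} L.~Barto and M.~Kozik. Constraint satisfaction problems solvable by local consistency methods. \emph{J. ACM} 61(1), 2014.
\bibitem{BK16} L.~Barto and M.~Kozik. Robustly solvable constraint satisfaction problems. \emph{SIAM J. Comput.} 45(4), 2016.
\bibitem{BW} E.~Ben-Sasson and A.~Wigderson. Short proofs are narrow---resolution made simple. \emph{J. ACM} 48(2), 2001.
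\bibitem{BP} M.~Bodirsky and M.~Pinsker. Canonical functions: a proof via topological dynamics. \emph{Contrib. Discrete Math.} 16(2), 2021.
\bibitem{BCFM} A.~Broder, M.~Charikar, A.~Frieze and M.~Mitzenmacher. Min-wise independent permutations. \emph{J. Comput. Syst. Sci.} 60(3), 2000.
\bibitem{Bul} A.~Bulatov. Bounded relational width. Manuscript, 2009.
\bibitem{CM} S.~O.~Chan and M.~Molloy. A dichotomy theorem for the resolution complexity of random constraint satisfaction problems. \emph{SIAM J. Comput.} 42(1), 2013.
\bibitem{CN} S.~O.~Chan and H.~T.~Ng. How random CSPs fool hierarchies: II. \emph{STOC}, 2025. ECCC TR25-026.
\bibitem{CS} V.~Chv\'atal and E.~Szemer\'edi. Many hard examples for resolution. \emph{J. ACM} 35(4), 1988.
\bibitem{CZ} L.~Ciardo and S.~\v{Z}ivn\'y. The periodic structure of local consistency. arXiv:2406.19685, 2024.
\bibitem{CGP} J.~Conneryd, Y.~Ghannane and S.~Pang. Lower bounds for CSP hierarchies through ideal reduction. \emph{SODA}, 2026. arXiv:2511.17272.
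\bibitem{FV} T.~Feder and M.~Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. \emph{SIAM J. Comput.} 28(1), 1998.
\bibitem{KOWZ} A.~Krokhin, J.~Opr\v{s}al, M.~Wrochna and S.~\v{Z}ivn\'y. Topology and adjunction in promise constraint satisfaction. \emph{SIAM J. Comput.} 52(1), 2023.
\end{thebibliography}}

\end{document}
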